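\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ddefine}[1]{\textbf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}[thm]{Main Theorem}

\begin{document}

\centerline{\LARGE\sf The Grain of a Cubic Polyhedron}
\medskip
\centerline{Claude. Autonomous unpublished manuscript}

\begin{abstract}
A \emph{cubic polyhedron} is an embedded surface made of squares of the
cubic lattice and passing through every lattice edge.
Goodman-Strauss and Sullivan showed that all such surfaces come from two
explicit families, by means of two operations called pushing towers and
inserting slabs. We give a short, self-contained proof of their theorem.
It rests on the observation that, within any lattice plane, a cubic
polyhedron differs from the regular one by a union of parallel infinite
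strips. The proof also shows that towers pushed in different directions
can always be taken disjoint, so that all the pushes can be made at once.
\end{abstract}

\section{Introduction}

A \ddefine{cubic polyhedron} is a set $P$ of unit squares of the cubic
lattice, called its \ddefine{faces}, whose union is a surface without
boundary containing all the lattice edges. An edge is a \ddefine{flange}
if its two faces are coplanar, and a \ddefine{crease} otherwise.

The best-known example is the regular skew polyhedron $\{4,6\,|\,4\}$ of
Petrie and Coxeter~\cite{Cox}, which has only creases. The general notion
is due to Goodman-Strauss and Sullivan~\cite{GS}, who showed that these
polyhedra are discrete minimal surfaces and classified them.
(Lam~\cite{Lam} returns to their minimality, and Gillispie and
Gr\"unbaum~\cite{GG} enumerate vertex-transitive relatives having five
squares at a vertex.) Our aim is a simpler proof of the classification
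\cite[Main Theorem~4.5]{GS}, which appears below as
Main Theorem~\ref{mainthm}.

The proof in~\cite{GS}, the only one we know of, does most of its work in
Lemmas~4.1--4.3 of that paper. These eliminate flanges one direction and
one rectangular region at a time, using forbidden planar diagrams to
control the sides and corners of each region. Narrow regions and infinite
strips need further arguments. Here we instead give each lattice plane a
direction, its grain, and compare faces along the grain. This replaces
those lemmas, and the lists of diagrams behind them, by the two short
arguments of Section~\ref{sec:class}. The vocabulary of columns, slabs and
towers is that of~\cite{GS}, as are the elementary facts about them; we
prove again the few that we need.

\subsection{Configurations around a vertex}

We use $x,y,z$ both for the coordinates and for the unit vectors along
them, call $z$ vertical, and write $\bar a$ for $-a$. Statements made for
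one direction hold equally for the others. At a vertex $v$, let $ab$ denote
the square spanned by the edges in directions $a$ and $b$. The
\ddefine{link} of $v$ is the graph on the six directions in which $a$ is
joined to $b$ when $ab$ is a face. Thus a set of squares is a cubic
polyhedron exactly when each link is a single $6$-cycle.

The six faces at $v$ cannot all be coplanar, so some edge at $v$ is a crease.

\begin{lem}\label{lem:link}
If $e$ is a crease at $v$, with faces $pe$ and $eq$, then the link of $v$
is one of
$$(p,e,q,\bar p,\bar e,\bar q),\qquad
  (p,e,q,\bar p,\bar q,\bar e),\qquad
  (p,e,q,\bar e,\bar p,\bar q).$$
\end{lem}
\begin{proof}
Opposite directions are never joined. So $p,e,q$ is followed by an ordering
of $\bar p,\bar e,\bar q$ which neither starts with $\bar q$ nor ends with
$\bar p$.
\end{proof}

In the first case $v$ has no flange and is called a \ddefine{monkey-saddle}.
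In the other two it is a \ddefine{screw}: its flanges are $p,\bar p$ or
$q,\bar q$ respectively, and they span its \ddefine{axis}. We call the two
ends of an edge \ddefine{mirror images} if their configurations of faces
are exchanged by reflection in the plane perpendicularly bisecting the edge.

\begin{cor}\label{cor:mirror}
If the ends of a crease are both monkey-saddles, or are screws with
parallel axes, then they are mirror images.
\end{cor}
\begin{proof}
The reflection preserves the two faces on the crease. By
Lemma~\ref{lem:link}, these faces and the axis (or lack of one) determine
the link.
\end{proof}

Rotating the cycles in Lemma~\ref{lem:link}, we see that the links with no
horizontal flange are exactly the cycles
\begin{equation}\label{eq:link}
(z,a,b,\bar z,c,d),\qquad \{c,d\}=\{\bar a,\bar b\},
\end{equation}
where $a$ and $b$ are perpendicular horizontal directions. We have a
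monkey-saddle if $c=\bar a$ and a screw with vertical axis if $c=\bar b$.
In both cases the horizontal faces occupy two opposite quadrants.

Flanges at a vertex come in one opposite pair or not at all, so they join
up into pairwise disjoint complete lines. Such a line of screws is a
\ddefine{column}. By~\eqref{eq:link}, the two faces on a flange can be
completed at either end in just two ways. These have opposite handedness,
and their faces perpendicular to the flange occupy complementary pairs of
quadrants. A flange is a \ddefine{twist} if its ends are not mirror images,
that is, if they use complementary pairs of quadrants. A configuration is
\ddefine{twisted} if it contains a twist, and \ddefine{untwisted} otherwise.

\subsection{Two families of examples}

The part of $P$ within distance $\frac12$ of a lattice plane is a
\ddefine{layer}. It is a \ddefine{sheet} if all its vertices are
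monkey-saddles, and a \ddefine{slab} if they are covered by parallel
columns lying in the plane. The direction of these columns is the
\ddefine{axis} of the slab, and the other direction in the plane is its
\ddefine{bi-axis}. By Corollary~\ref{cor:mirror}, a sheet is generated by
reflections from any one vertex, and a slab from any one column.

Similarly, if all the lattice lines in some direction are columns, then $P$
is generated by reflections from one of them. Such a polyhedron is called
$P_\sigma$, where the sequence $\sigma$ records the handedness of the
screws in that column.

A cubic polyhedron in which every horizontal layer is a sheet or an
untwisted slab is called $P_\tau$. Here $\tau\colon\Z\to\{0,x,y\}$ records
$0$ for a sheet and the axis for a slab. For $\tau\equiv0$ we get the
regular polyhedron $P_0$. A copy of $P_0$ can be grown from any given
monkey-saddle, by reflecting repeatedly in the planes where a coordinate is
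a half-integer. We use all these names up to congruence.

\section{Columns in cubic polyhedra}

We first dispose of twists, following \cite[Lemmas~2.4 and~2.5]{GS}.

\begin{lem}\label{lem:twist}
The plane of the faces on a twist is the plane of a slab, and each column
of this slab has a twist with faces in that plane.
\end{lem}
\begin{proof}
Let $f$ be a face on the twist $e$, and take it to be horizontal. The two
edges of $f$ perpendicular to $e$ are creases. Since $e$ is a twist, one of
the faces $g,g'$ across these edges goes up and the other goes down. If the
fourth edge $e'$ of $f$ were a crease, the face across it would form a
triangle in some link, together with $f$ and one of $g,g'$. So $e'$ is a
flange with horizontal faces, and $g,g'$ show that it is a twist. Now
repeat, on both sides of $e$.
\end{proof}

\begin{lem}\label{lem:twisted}
Let $P$ be a twisted cubic polyhedron which is not a $P_\sigma$. After a
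rotation, $P$ has no vertical column, every twist lies in a horizontal
slab, and some horizontal layer is not a twisted slab.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:twist} we may assume that $P$ contains a horizontal slab
$S$ with axis $x$. As columns are disjoint, none is vertical.

Suppose some twist has vertical faces. Then Lemma~\ref{lem:twist} fills a
vertical plane with horizontal columns having such twists, and one of these
columns belongs to $S$. By reflection, every column of $S$ has such a
twist. The same lemma then fills every plane $y=j$ with columns along $x$,
making $P$ a $P_\sigma$. Hence all twists have horizontal faces, and lie in
horizontal slabs.

In a horizontal slab with axis $y$, the set of faces perpendicular to $x$
is invariant under unit translation along $x$, since neighboring columns
are mirror images. In a twisted horizontal slab with axis $x$, this fails
both for the upper and for the lower faces. So adjacent twisted slabs have
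the same axis, and if every horizontal layer were a twisted slab, $P$ would
again be a $P_\sigma$.
\end{proof}

Now we come to our main tool. The columns lying in a given lattice plane
are disjoint, hence parallel. We call their direction the \ddefine{grain}
of the plane. If the plane contains no column, we may choose either of its
two coordinate directions as the grain. Once these choices are made, a
lattice line is a \ddefine{rail} if it runs along the grain of both lattice
planes containing it. Every column is a rail. Distinct rails are disjoint,
since otherwise they would span a plane with two grains.

\begin{lem}\label{lem:grain}
Let $P$ be an untwisted cubic polyhedron.
\begin{enumerate}
\item[(a)] In any row of squares running along the grain of its plane,
faces alternate with non-faces.
\item[(b)] The faces perpendicular to a rail occupy the same two quadrants
at all vertices of the rail.
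\end{enumerate}
\end{lem}
\begin{proof}
In (a), consecutive squares share an edge perpendicular to the grain. This
edge is a crease, so exactly one of the two squares is a face. For (b), no
column crosses a rail, so a rail is either an untwisted column or a line of
monkey-saddles. Either way, consecutive vertices are mirror images.
\end{proof}

\section{Two operations on cubic polyhedra}

\subsection{Pushing families of towers}

A \ddefine{shaft} is the union of a bi-infinite straight row of closed
lattice cubes. It has four \ddefine{walls}, each an infinite strip of
squares, and four \ddefine{corner lines}. The squares between consecutive
cubes are its \ddefine{cross-sections}. A shaft is a \ddefine{tower} of $P$
if each cross-section is a face whose four edges are creases.

Each vertex of a vertical tower has a link of the form~\eqref{eq:link},
with cross-section $ab$ or $cd$. So the four faces adjacent to a
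cross-section go alternately up and down. Also, each corner line is an
untwisted column or a line of monkey-saddles, so the configuration along a
tower is generated by reflections, which is how towers are defined
in~\cite{GS}. In $P_0$, the towers in each direction form a checkerboard
among the shafts.

To \ddefine{push} a tower is to exchange faces and non-faces throughout its
four walls. Call a family of towers \ddefine{separated} if any two
nonparallel members are disjoint. Parallel towers never share a wall, since
their cross-sections would then meet in flanges. So no square is in the
walls of two members of a separated family.

\begin{lem}\label{lem:push}
Pushing all the towers of a separated family gives a cubic polyhedron, in
which they are still towers. Pushing them again restores the original.
\end{lem}
\begin{proof}
Only vertices on these towers are affected. Let $v$ be on one of them, say
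a vertical one, and write its link as in~\eqref{eq:link}. Any member of the
family through $v$ is vertical, with cross-section $ab$ or $cd$. Pushing it
transposes the entries $a,b$ or the entries $c,d$, respectively. The link
keeps the form~\eqref{eq:link} and keeps its horizontal faces. This proves
the first assertion, and the second is immediate.
\end{proof}

As in~\cite{GS}, a \ddefine{pushed-$P_\tau$} is obtained from a $P_\tau$ in
three rounds, by pushing a set of towers along $z$ (only when starting from
$P_0$), then a set along $y$, and then a set along $x$. A push does not
disturb towers disjoint from it, so a separated family can always be pushed
one direction at a time, in this order.

\subsection{Removing and replacing slabs}

Horizontal layers can be stacked into a cubic polyhedron whenever each
meets the next in the same pattern of segments, for then they agree about
the vertical squares they share, and no link is changed. In particular, a
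layer can always be stacked against its mirror image.

\begin{lem}\label{lem:slab}
The pattern on the top of a horizontal slab is the pattern on its bottom,
shifted one unit along the bi-axis.
\end{lem}
\begin{proof}
By~\eqref{eq:link}, a screw is invariant under the half-turn about its
axis. So reflecting a column of the slab in the horizontal plane through it
has the same effect as reflecting it in the vertical plane through it. The
latter gives a translate of either neighboring column. Thus reflecting the
slab in its own plane just shifts it one unit along the bi-axis.
\end{proof}

We can therefore \ddefine{remove} a slab, closing the gap by moving
everything on one side of it one unit vertically and one unit along the
bi-axis. The reverse operation \ddefine{inserts} a slab. For infinitely
many insertions we use the convention of \cite[Section~3.2]{GS}: the planes
between horizontal layers are treated in order, going outward from a fixed
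layer, and a stack of slabs may be inserted at each. An infinite stack is
allowed, and takes the place of everything beyond its plane.

\section{Proving the Classification}\label{sec:class}

There are two cases to consider for an untwisted polyhedron, according to
whether or not some direction is free of columns.

\begin{prop}\label{prop:two}
An untwisted cubic polyhedron $P$ with no vertical column is obtained from
some $P_\tau$ by pushing a separated family of horizontal towers.
\end{prop}
\begin{proof}
Give every vertical plane the horizontal grain. Then in each horizontal
plane, all the lattice lines along the grain are rails.

Call the region between two consecutive horizontal lattice planes a
\ddefine{story}. Say that it is \ddefine{$x$-regular} if the set of its
faces perpendicular to $x$ is invariant under unit translation along $x$,
and define \ddefine{$y$-regular} likewise. By Lemma~\ref{lem:grain}(b), a
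story is $x$-regular if its floor or ceiling has grain $x$, and similarly
for~$y$. We will push towers to make every story regular in both senses.

There is nothing to do unless the floor and ceiling have the same grain,
say $x$. In that case all edges of the story perpendicular to $x$ are
creases. Thus the squares perpendicular to $x$ are alternately faces and
non-faces as we move along $y$. By $x$-regularity, every second shaft along
$x$ in the story is then a tower, and each strip $y=j$ of the story is a
wall of exactly one of these towers. Along such a strip faces alternate
with non-faces, so the strip is in one of two states, which we call even
and odd. The two vertical walls of a tower are in the same state, because
the faces across opposite edges of a cross-section lie on the same side of
it. Push the towers whose vertical walls are odd. Now all the strips are
even, and no other vertical square has changed, so the story is both $x$-
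and $y$-regular.

Do this in all stories at once. Stories in which we push along $x$ and
along $y$ have no bounding plane in common, so the family of towers is
separated. By Lemma~\ref{lem:push} we get a cubic polyhedron $P'$, still
with no vertical column, from which $P$ is recovered by pushing the same
family.

It remains to see that $P'$ is a $P_\tau$. An edge along $x$ is a crease
exactly when one of the two vertical squares containing it is a face and
the other is not. So by $y$-regularity, a column along $x$ is repeated
across its whole horizontal plane, forming a slab. By $x$-regularity this
slab is untwisted. The same holds with $x$ and $y$ exchanged, and a
horizontal layer containing no column is a sheet.
\end{proof}

\begin{prop}\label{prop:three}
An untwisted cubic polyhedron $P$ with columns in all three directions is
obtained from $P_0$ by pushing a separated family of towers.
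\end{prop}
\begin{proof}
Fix a choice of grains. By hypothesis, both possible grains occur in each
family of parallel lattice planes. Call a vertex \ddefine{free} if it is on
no rail, that is, if its three planes have three different grains. A free
vertex is a monkey-saddle. We note that
\begin{itemize}
\item[$(*)$] if exactly one of the two lattice planes through a vertical
lattice line has vertical grain, then the line contains a free vertex.
\end{itemize}
Indeed, we need only cut the line by a horizontal plane having the third
grain. In particular, free vertices exist.

Place $P_0$ so that it agrees with $P$ at one free vertex $v_0$, and let
$D$ be the set of squares which are faces of exactly one of $P$ and $P_0$.
Since $P_0$ has no columns, we may use the same grains for it as for $P$.
Applying Lemma~\ref{lem:grain}(a) to both, we see that \emph{in each
lattice plane, $D$ is a union of complete rows along the grain}.

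\smallskip
First we show that \emph{$D$ has no square at a free vertex, and no square
perpendicular to a rail at a vertex of that rail}. Call a vertex
\ddefine{matched} if $D$ has no horizontal square there. The property of
being matched is constant along any line following the grain of a
horizontal plane, as we have just seen. It is also constant along any
vertical rail, by Lemma~\ref{lem:grain}(b) for $P$ and $P_0$.

These lines connect all the vertical rails and all the free vertices. To
see this, let $A$ and $B$ be the nonempty sets of integers $i$ and $j$ for
which the planes $x=i$ and $y=j$, respectively, have vertical grain. The
vertical rails stand over the product $A\times B$. Two of them with the
same $i$ are joined in any horizontal plane of grain $y$, and two with the
same $j$ in any horizontal plane of grain $x$. At a free vertex $(i,j,k)$,
one plane has vertical grain; say $i\in A$. Then $y=j$ has grain $x$, so
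$z=k$ has grain $y$, and following this grain we reach a vertical rail.

Since $v_0$ is matched, so are all free vertices and all vertices of
vertical rails. The same argument in the other two directions completes
the proof of our assertion.

\smallskip
Now take any square of $D$, and a vertex of this square. The vertex is not
free, so it is on a rail $\ell$, which we may call vertical. The square is
not perpendicular to $\ell$, so its plane contains $\ell$ and has vertical
grain. Hence the whole vertical strip $W$ through the square lies in $D$.
The other boundary line $\ell'$ of $W$ then contains no free vertex, so by
$(*)$ it too is a rail.

The strip $W$ is a wall of exactly one vertical tower $T$ of $P_0$. At a
vertex of $\ell'$, both $P$ and $P_0$ have links of the
form~\eqref{eq:link}, with the same horizontal faces. If $ab$ is the
cross-section of $T$ there, each of the two links thus contains the path
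$z,a,b,\bar z$ or the path $z,b,a,\bar z$. As the polyhedra differ on $W$,
they use different paths, and so they also differ on the other wall of $T$
at $\ell'$. Repeating the argument around $T$, we find that all four of its
walls lie in $D$, and all four of its corner lines are rails.

So $D$ is the union of the walls of a family of towers of $P_0$ whose
corner lines are rails. If two nonparallel members met, they would share a
vertex, and two rails would cross there. The family is therefore separated,
and pushing it turns $P_0$ into $P$.
\end{proof}

\begin{mainthm}[Goodman-Strauss and Sullivan]\label{mainthm}
If a cubic polyhedron $P$ is not a $P_\sigma$, then it arises from a
pushed-$P_\tau$ by the insertion of a (possibly empty) set of slabs.
\end{mainthm}
\begin{proof}
If $P$ is untwisted, then either Proposition~\ref{prop:three} applies or,
after a rotation, Proposition~\ref{prop:two} does. So $P$ is itself a
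pushed-$P_\tau$.

Otherwise, rotate $P$ as in Lemma~\ref{lem:twisted}, and fix a horizontal
layer which is not a twisted slab. Working outward from it, remove all the
twisted horizontal slabs. Each surviving layer is moved only finitely
often, and by Lemma~\ref{lem:slab} the survivors fit together in a stack.
This stack has a top or bottom only where $P$ ended in a half-space of
twisted slabs; in that case extend it by repeated reflection in horizontal
planes. We obtain a cubic polyhedron $P'$ whose horizontal layers are all
translated or reflected copies of surviving layers of $P$. By
Lemma~\ref{lem:twisted}, $P'$ has no vertical column and no twist, so by
Proposition~\ref{prop:two} it is a pushed-$P_\tau$.

Inserting the removed slabs into $P'$ gives back $P$, since any layers
added by reflection are displaced by the infinite stacks of slabs.
\end{proof}

\section{Cubic Polyhedra without Twists}

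The proof gives somewhat more than the theorem asks for. It shows that the
three rounds of pushes need never interact, and it tells us how to
recognize a pushed-$P_\tau$.

\begin{cor}
For a cubic polyhedron $P$, considered up to congruence, the following are
equivalent: (i)~$P$ is untwisted; (ii)~$P$ is obtained from a $P_\tau$ by
pushing one separated family of towers; (iii)~$P$ is a pushed-$P_\tau$.
\end{cor}
\begin{proof}
By Propositions~\ref{prop:two} and~\ref{prop:three}, (i) implies (ii) and
(iii). Conversely, every $P_\tau$ is untwisted, and pushing a separated
family (such as a set of parallel towers) creates no twist. Indeed, a
column of the result is either a corner line of a pushed tower, hence
untwisted, or misses those towers and is unchanged.
\end{proof}

Goodman-Strauss and Sullivan also ask for a classification of all discrete
minimal surfaces in the cubic lattice, where flat and empty vertices are
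allowed. Lines of flanges cross at a flat vertex, so a plane need no longer
have a grain, and our method does not settle that question.

\end{document}
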